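\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{I_\mu}
\newcommand{\ap}{a^+}
\newcommand{\am}{a^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\begin{center}
{\Large\bf Infinitely many multibump nodal solutions with a prescribed sign pattern for an indefinite superlinear elliptic problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
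\noindent For the Dirichlet problem $-\Delta u=(\ap-\mu\am)|u|^{p-2}u$ we prescribe, on each component of $\{a>0\}$, whether the solution is nodal, positive or small. If the components are separated by $\{a<0\}$ and at least one of them is nodal, we prove that for every fixed large $\mu$ the pattern is realized by infinitely many solutions. This holds in all dimensions and for all subcritical $p>2$.

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded Lipschitz domain and let $a=\ap-\am\in C(\bar\Omega)$. Suppose that $\Omega^+=\{x\in\Omega: a(x)>0\}$ has finitely many components $\omega_1,\ldots,\omega_L$, all of them Lipschitz, and that $\Omega^-=\{x\in\Omega:a(x)<0\}$ equals $\Omega\setminus\overline{\Omega^+}$. Let $2<p<2^*$, where $2^*=2N/(N-2)$ if $N\geq3$ and $2^*=+\infty$ otherwise. For $\mu>0$, the weak solutions of
\begin{equation}\label{eq}
-\Delta u=(\ap-\mu\am)|u|^{p-2}u,\qquad u\in H^1_0(\Omega),
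\end{equation}
are the critical points of
$$
\iu(u)=\frac12\int_\Omega|\nabla u|^2-\frac1p\int_\Omega(\ap-\mu\am)|u|^p .
$$
Letting $\mu\to+\infty$ leads to the limit problems
\begin{equation}\label{lim}
-\Delta v=\ap|v|^{p-2}v,\qquad v\in H^1_0(\omega_l).
\end{equation}
We write $\cG_l$ for the set of positive least energy solutions of (\ref{lim}). We split $\{1,\ldots,L\}$ into three disjoint sets $\cI$, $\cJ$, $\cK$, with $\cI\neq\emptyset$, and use the separation condition
\begin{enumerate}
\item[(S)] no two of the $\omega_l$ lie in the same component of $\{x\in\bar\Omega:a(x)\geq0\}$.
\end{enumerate}
It holds, for example, if the closures $\overline{\omega_l}$ are disjoint and at most one of them meets $\partial\Omega$, or if they are disjoint and $a<0$ on $\partial\Omega\setminus\overline{\Omega^+}$. We prove

\begin{Thm}\label{main}
Assume {\rm (S)}. There are constants $\mu_0$ and $C$ such that, for every $\mu\geq\mu_0$ and every $E\geq1$, problem {\rm(\ref{eq})} has a solution $u=u_{\mu,E}$ with the following properties.
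\begin{enumerate}
\item[{\rm(a)}] $E\leq\iu(u)\leq CE$.
\item[{\rm(b)}] For $i\in\cI$, $u$ changes sign in $\omega_i$, and $\int_{\omega_i}\ap(u^\pm)^p\geq1/C$.
\item[{\rm(c)}] For $j\in\cJ$, $u>0$ everywhere in $\omega_j$. The distance in $H^1(\omega_j)$ from $u$ to $\cG_j$ tends to zero as $\mu\to+\infty$, uniformly in $E$.
\item[{\rm(d)}] For $k\in\cK$, $|u|\leq C\mu^{-1/(p-2)}$ in $\omega_k$.
\item[{\rm(e)}] For fixed $E$, every sequence $\mu_n\to+\infty$ has a subsequence along which $u_{\mu_n,E}$ converges strongly in $H^1_0(\Omega)$. The limit is a nodal solution of {\rm(\ref{lim})} in $\omega_i$ for $i\in\cI$, is an element of $\cG_j$ in $\omega_j$ for $j\in\cJ$, and vanishes elsewhere.
\end{enumerate}
In particular, for each $\mu\geq\mu_0$ there are infinitely many solutions with the prescribed pattern.
\end{Thm}

The assumption $\cI\neq\emptyset$ is necessary, since otherwise (c) and (d) bound the energy. If the threshold for $\mu$ may depend on $E$, then (S) can be weakened to
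\begin{enumerate}
\item[(S$'$)] every $u\in H^1_0(\Omega)$ which vanishes in $\Omega^-$ belongs to $\bigoplus_l H^1_0(\omega_l)$.
\end{enumerate}

\begin{Thm}\label{second}
Assume {\rm (S$'$)}. There is a constant $C$ such that, for every $E\geq1$ and every $\mu\geq\mu_0(E)$, problem {\rm(\ref{eq})} has a solution $u_{\mu,E}$, and these solutions satisfy {\rm(a)} and {\rm(e)}.
\end{Thm}

Positive multibump solutions of (\ref{eq}) were found for $N=1$ by Gaudenzi, Habets and Zanolin \cite{GHZ} (see also \cite{FZ}), and in higher dimensions by Bonheure, Gomes and Habets \cite{BGH}. Gir\~ao and Gomes \cite[Theorem 1.1]{GG1} allowed nodal bumps. By minimizing over a Nehari-type set they obtained, for each pattern and each large $\mu$, one solution, and showed that its weak limits as $\mu\to+\infty$ have that pattern. In \cite{GG2} they treated nonhomogeneous nonlinearities and proved strong convergence to least energy nodal and positive solutions.

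Theorem~\ref{main} replaces one solution by infinitely many, with a threshold which does not depend on the energy, and it gives the signs pointwise for finite $\mu$. Condition (S$'$) is the form in which the disjointness of the components is used in \cite{GG1} (see the proof of Lemma 2.3 there), so Theorem~\ref{second} contains the nodal case of \cite[Theorem 1.1]{GG1}. Some such condition is needed. Indeed, if $N=1$ and two components share an endpoint, a limit solves the differential equation across that point, and so cannot vanish on just one of them.

For $N=1$, solutions with many zeros in each interval of positivity were constructed in \cite{PZ} and \cite{TV}. In higher dimensions, the closest work we know on bumps of high energy is that of Sato and Tanaka \cite{ST}. It concerns Schr\"odinger equations with two steep wells, and asks which pairs of solutions of the limit problems are reached as the parameter tends to infinity.

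Since $\iu$ is even, classical minimax theory \cite{AR} gives infinitely many solutions of (\ref{eq}), but it does not locate them. Moreover, the class of functions with a positive bump in $\omega_j$ is not symmetric. We use instead the map which changes the sign of a single nodal bump. An estimate of Keller--Osserman type \cite{K,O} shows that the components can be decoupled, so that this map becomes a symmetry, at a cost $O(\mu^{-2/(p-2)})$ in energy, \emph{however large the function is}.

We then argue in the spirit of the perturbation from symmetry method of \cite{BB}, \cite{R} and \cite{S}. The $m$-th symmetric level is of order $m^\gamma$, where
\begin{equation}\label{gamma}
\gamma=\frac{2p}{N(p-2)},
\end{equation}
and the errors accumulated in reaching it are of order $m$. The inequality $\gamma>1$ is equivalent to $p<2^*$. The rate $m^\gamma$ goes back to Bahri and Lions \cite{BL} and Tanaka \cite{T}, who used Morse indices. We derive it from a width estimate of the kind proved in \cite{BS} and \cite{DKLT}. To keep the pattern during deformations we use the projections of \cite{BGH} and \cite{GG1}, neighborhoods of the cones of signed functions as in \cite{BLW}, and Wa\.zewski's retraction argument \cite{C}.

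When $\cI$ has several elements, we do not control how the energy is shared among the nodal bumps. Whether they can all be made large at once, for fixed $\mu$ and $N\geq2$, is left open.

Section~2 contains the decoupling estimates and a Sard-type lemma for (\ref{lim}). In Section~3 we define a set $\cN$ which encodes the pattern, and prove a deformation lemma. In Section~4 we find critical points in $\cN$. In Section~5 we determine their signs and complete the proofs. Condition (S) is assumed everywhere except in the proof of Theorem~\ref{second}.

\section{Estimates which do not depend on the energy}

We write $H=H^1_0(\Omega)$, with inner product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. Functions are extended by zero. Since $\omega_l$ is Lipschitz, $H_l=H^1_0(\omega_l)$ consists of the functions in $H$ which vanish a.e.\ outside $\omega_l$. Let $\pi_l$ be the orthogonal projection onto $H_l$. Note that $\pi_lu$ depends only on $u|_{\omega_l}$. We set
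$$
|u|_l=\Bigl(\int_{\omega_l}\ap|u|^p\Bigr)^{1/p},\qquad \eps=\mu^{-1/(p-2)} .
$$
We assume $\mu\geq1$ and $1\in\cI$. The indices $i$, $j$, $k$ range over $\cI$, $\cJ$, $\cK$, respectively. Unless $\mu$ is fixed, the positive constants $c$ and $C$ do not depend on it.

In a compact metric space, distinct components can be separated by sets which are both open and closed. So, by (S), the set $\{x\in\bar\Omega:a(x)\geq0\}$ is a disjoint union of compact sets $A_l\supset\overline{\omega_l}$. Take $\psi_l\in C_c^\infty(\R^N;[0,1])$ with disjoint supports and with $\psi_l=1$ near $A_l$. Then $\am\geq c$ on $\bar\Omega\cap\operatorname{supp}\nabla\psi_l$. As $1/2+1/p<1$, there is an increasing $C^1$ bijection $\phi$ of $[0,1]$ with $\phi'=c\,(\phi(1-\phi))^{1/2+1/p}$. The functions $\chi_l=\phi\circ\psi_l$ satisfy
\begin{equation}\label{cut}
|\nabla\chi_l|^2\leq C(\am)^{2/p}\bigl(\chi_l(1-\chi_l)\bigr)^{1+2/p}\quad\mbox{in }\Omega,
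\end{equation}
and so does $\chi=\chi_1+\cdots+\chi_L$.

\begin{Lem}\label{KO}
For all $u\in H$ and $\theta\in[0,1]$,
\begin{gather}
\iu\bigl((1-\theta)u+\theta\chi u\bigr)\leq\iu(u)+C\eps^2,\label{dec}\\
\langle u,\chi_l^2u\rangle+\mu\int\am\chi_l^2|u|^p\geq\|\chi_lu\|^2+\frac\mu2\int\am|\chi_lu|^p-C\eps^2.\label{loc}
\end{gather}
\end{Lem}

\begin{proof}
Young's inequality gives $Cy^{2/p}\leq\mu y/p+C'\eps^2$ for $y\geq0$. Where $\chi<1$, the Cauchy--Schwarz inequality and (\ref{cut}) therefore yield
\begin{align*}
|\nabla(\chi u)|^2&\leq|\nabla u|^2+\frac{u^2|\nabla\chi|^2}{1-\chi^2}
\leq|\nabla u|^2+C\bigl(\am(1-\chi^p)|u|^p\bigr)^{2/p}\\
&\leq|\nabla u|^2+\frac\mu p\,\am(1-\chi^p)|u|^p+C\eps^2 .
\end{align*}
Where $\chi=1$ we have $\nabla\chi=0$. Since $\chi=1$ on $\Omega^+$, integration gives (\ref{dec}) for $\theta=1$. The left side of (\ref{dec}) is convex in $\theta$, because its $\ap$ term is constant. This proves (\ref{dec}).

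For (\ref{loc}), we have $\langle u,\chi_l^2u\rangle=\|\chi_lu\|^2-\int u^2|\nabla\chi_l|^2$ and
$$
u^2|\nabla\chi_l|^2\leq C(\am\chi_l^2|u|^p)^{2/p}\leq\frac\mu2\,\am\chi_l^2|u|^p+C\eps^2 .
$$
It remains to use $\chi_l^2\geq\chi_l^p$.
\end{proof}

If $w$ is one of $u$, $u^+$, $-u^-$, then (\ref{loc}), applied to $w$, gives
\begin{equation}\label{test}
\iu'(u)(\chi_l^2w)\geq\|\chi_lw\|^2-|w|_l^p-C\eps^2 .
\end{equation}
Using the Sobolev inequality, we fix $r\in(0,1)$ such that, for all $l$ and all $v\in H$,
\begin{equation}\label{r}
|v|_l\leq r\quad\Longrightarrow\quad|v|_l^p\leq\tfrac12\|v\|^2 .
\end{equation}

We turn to the limit problems. For $v\in H_l\setminus\{0\}$ let
$$
q_l(v)=\frac{\|v\|^2}{|v|_l^2},\qquad\lambda_l=\min q_l,\qquad\kappa_l=\lambda_l^{1/(p-2)} .
$$
A nontrivial solution $v$ of (\ref{lim}) has $q_l(v)=|v|_l^{p-2}$ and energy $(\frac12-\frac1p)q_l(v)^{p/(p-2)}$. The set $\cG_l$ consists of the positive solutions with $q_l(v)=\lambda_l$. A solution which changes sign has $|v^\pm|_l\geq\kappa_l$, and so $q_l(v)\geq2^{1-2/p}\lambda_l$.

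We call $\Lambda_l\in(\lambda_l,2^{1-2/p}\lambda_l)$ \emph{admissible} if no nontrivial solution has $q_l(v)=\Lambda_l$. Admissible values will prevent the energy of the nodal bumps from passing to the positive ones. The functional need not be smooth enough on $H_l$ for Sard's theorem, so we work in a weighted space, a device also used in \cite{FS}.

\begin{Lem}\label{sard}
Almost every $\Lambda_l\in(\lambda_l,2^{1-2/p}\lambda_l)$ is admissible.
\end{Lem}

\begin{proof}
Fix a positive solution $w$ of (\ref{lim}). As $H_l$ is separable, it suffices to show that the energies of the solutions in some neighborhood of $w$ in $H_l$ form a null set.

The function $w$ is superharmonic and $\omega_l$ is Lipschitz. The mean value inequality along chains of balls gives $w\geq c\operatorname{dist}(\cdot,\partial\omega_l)^b$ for some $b>0$. Hence $\{x\in\omega_l:w(x)\leq t\}$ has measure at most $Ct^{1/b}$. We claim that, for $z\in H_l$ and $\theta\geq0$,
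\begin{equation}\label{claim}
|\Delta z|\leq M(|z|+\theta w)\ \mbox{ in }\omega_l\quad\Longrightarrow\quad|z|\leq C_M(\|z\|+\theta)\,w .
\end{equation}
The usual bootstrap gives $\|z\|_\infty\leq C(\|z\|+\theta)$. By homogeneity and symmetry, it is therefore enough to prove $z\leq2w$ when $\theta\leq1$ and $\|z\|_\infty$ is small. Let
$$
z_n=\bigl(z-(2-2^{-n})w\bigr)^+,\qquad b_n=\|z_n\|_\infty,\qquad D_n=\{z_{n+1}>0\}.
$$
On $D_n$ we have $w\leq2^{n+1}b_n$ and $0<z\leq b_n+2w$. Kato's inequality gives $-\Delta z_{n+1}\leq C2^nb_n\mathbf{1}_{D_n}$. The $L^{N+1}$--$L^\infty$ estimate for the Dirichlet Laplacian then gives
$$
b_{n+1}\leq C2^nb_n|D_n|^{\frac1{N+1}}\leq C(2^nb_n)^{1+\frac1{b(N+1)}} .
$$
Thus $b_n\to0$ if $b_0$ is small, which proves (\ref{claim}).

Let $Z$ be the Banach space of those $z\in H_l$ for which $\|z\|_Z=\|z\|+\|z/w\|_{L^\infty(\omega_l)}$ is finite. By the maximum principle, $g\mapsto(-\Delta)^{-1}(\ap w^{p-1}g)$ is bounded from $L^\infty(\omega_l)$ to $Z$. The map $v\mapsto(v/w)^{p-1}\in L^\infty(\omega_l)$ is smooth on the ball $\|v-w\|_Z<1/2$. So
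$$
F(v)=v-(-\Delta)^{-1}(\ap v^{p-1})
$$
is a $C^\infty$ map from this ball to $Z$. The energy is also $C^\infty$ there.

We have $F'(w)=1-K$, where $Kz=(p-1)(-\Delta)^{-1}(\ap w^{p-2}z)$ is compact and self-adjoint on $H_l$. By (\ref{claim}), the finite dimensional kernel $Z_0$ of $1-K$ in $H_l$ lies in $Z$. Let $g\in Z_1:=Z\cap Z_0^\perp$, and let $z\in Z_0^\perp$ solve $z-Kz=g$. Then
$$
|\Delta(z-g)|\leq C(|z-g|+\|g\|_Z\,w),
$$
so $z\in Z$ by (\ref{claim}). Hence $1-K$ is an isomorphism of $Z_1$.

By the implicit function theorem, the set $\{v\in Z:F(v)\in Z_0\}$ is, near $w$, a finite dimensional $C^\infty$ manifold. The solutions close to $w$ in $Z$ are critical points of the energy restricted to this manifold. By Sard's theorem their energies form a null set.

Finally, the solutions $v$ close to $w$ in $H_l$ are uniformly bounded, since $p<2^*$. They satisfy $|\Delta(v-w)|\leq M|v-w|$, and so they are close to $w$ in $Z$, by (\ref{claim}).
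\end{proof}

\section{A deformation on a set $\cN$ which encodes the pattern}

We fix an admissible $\Lambda_j$ for each $j\in\cJ$. The parameters $\delta\in(0,1]$ and $\rho>0$ will be chosen below.

\begin{Def}\label{sets}
$\cM$ is the set of $u\in H$ such that, for all $j\in\cJ$ and $k\in\cK$,
\begin{enumerate}
\item[{\rm(M1)}] $|u|_k\leq r$,
\item[{\rm(M2)}] $|u-\pi_ju|_j\leq\delta$,
\item[{\rm(M3)}] $\|\pi_ju\|^2\leq\Lambda_j|\pi_ju|_j^2$,
\item[{\rm(M4)}] $|(\pi_ju)^-|_j\leq|(\pi_ju)^+|_j$.
\end{enumerate}
$\cN$ is the set of $u\in\cM$ such that, for all $i\in\cI$ and $j\in\cJ$,
\begin{enumerate}
\item[{\rm(N1)}] $|u^+|_i\geq r$ and $|u^-|_i\geq r$,
\item[{\rm(N2)}] $\kappa_j/2\leq|\pi_ju|_j\leq2\kappa_j$,
\item[{\rm(N3)}] $\sum_{i\in\cI}|u|_i^p\leq\rho^p$.
\end{enumerate}
$\cE$ is the set of $u\in\cM$ for which some inequality in {\rm(N1)--(N3)} fails or is an equality. For $s\in\R$, we put $\cM^s=\cE\cup\{u\in\cM:\iu(u)\leq s\}$.
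\end{Def}

These sets are closed. Membership of $\cM$, $\cN$ and $\cE$ depends only on $u|_{\Omega^+}$.

We write each inequality of the definition as $g(u)\leq0$, with $g$ of class $C^1$ near $\cN$. To do so we take $p$-th powers, and for (M3) we take $g(u)=q_j(\pi_ju)-\Lambda_j$. A constraint is \emph{active} at $u\in\cN$ if $g(u)=0$. Note that (M4) is never active on $\cN$, because $|v^+|_j=|v^-|_j>0$ implies $q_j(v)\geq2^{1-2/p}\lambda_j$.

We call $z\in H$ \emph{transversal} at $u\in\cN$ if $g'(u)z<0$ for every active constraint of type (M), and $g'(u)z>0$ for every active constraint of type (N). The point of the next lemma is that $\mu_1$ does not depend on $T$.

\begin{Lem}\label{field}
There are $\delta$, $c_0>0$ and $\mu_1$, depending on the $\Lambda_j$, with the following property. Let $\mu\geq\mu_1$ and $T>0$, and let $\rho$ be large in terms of $T$. If $u\in\cN$, $\iu(u)\leq T$ and some constraint is active at $u$, then there is a transversal $z$ with
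$$
\iu'(u)z\leq-c_0,\qquad\|z\|\leq C(1+\|u\|).
$$
\end{Lem}

\begin{proof}
To each active constraint we attach a vector $z$ with $\iu'(u)z\leq-c$.

\emph{Constraints} (N2) \emph{and} (M3). The function $v=\pi_ju$ lies in a fixed bounded subset of $H_j$, and
$$
\iu'(v)v=|v|_j^2\bigl(q_j(v)-|v|_j^{p-2}\bigr),\qquad\lambda_j\leq q_j(v)<2^{1-2/p}\lambda_j .
$$
We take $z=-v$ if $|v|_j=\kappa_j/2$, and $z=v$ if $|v|_j=2\kappa_j$. In both cases $\iu'(v)z\leq-c$.

If $q_j(v)=\Lambda_j$, we take $z\in H_j$ with
$$
\|z\|\leq1,\qquad\int\ap|v|^{p-2}vz=0,\qquad\iu'(v)z=\langle v,z\rangle\leq-c .
$$
This is possible with $c$ independent of $v$. Otherwise there would be such functions $v_n$, and numbers $t_n$, with $v_n-t_n(-\Delta)^{-1}(\ap|v_n|^{p-2}v_n)\to0$ in $H_j$. Testing with $v_n$ shows that $t_n$ eventually stays in a compact subset of $(0,\infty)$. By compactness a subsequence of $(v_n)$ converges strongly. A multiple of the limit solves (\ref{lim}) and has $q_j=\Lambda_j$, contrary to admissibility.

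For $z\in H_j$, condition (M2) gives $|\iu'(u)z-\iu'(v)z|\leq C\delta\|z\|$. We fix $\delta$ so small that $\iu'(u)z\leq-c/2$ in these three cases.

\emph{Constraint} (M2). Let $w=u-\pi_ju$, with $|w|_j=\delta$, and take $z=-\chi_j^2w$. Both $z$ and $y=\chi_jw$ are orthogonal to $H_j$, and $u=w$ in $\Omega^-$. By (\ref{loc}) and the bound on $|u|_j$,
$$
-\iu'(u)z\geq\|y\|^2+\frac\mu2\int\am|y|^p-C .
$$
The right side tends to $+\infty$ with $\mu$, uniformly in $u$. Indeed, suppose it stayed bounded along a sequence. A weak limit of the functions $y$ would vanish outside $\omega_j$ and be orthogonal to $H_j$, so it would be zero. This contradicts $|y|_j=\delta$.

\emph{Constraints} (M1) \emph{and} (N1). Here $|w|_l=r$, where $l=k$ and $w=u$, or $l=i$ and $w=\pm u^\pm$. We take $z=-\chi_l^2w$. By (\ref{test}), (\ref{r}) and the Sobolev inequality, for large $\mu$,
$$
-\iu'(u)z\geq\tfrac12\|\chi_lw\|^2-C\eps^2\geq cr^2 .
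$$
This completes the choice of $\mu_1$.

\emph{Constraint} (N3). We take $z=u/2$. Since $\|u\|\geq c\rho$, for large $\rho$,
$$
\iu'(u)u=p\iu(u)-\bigl(\tfrac p2-1\bigr)\|u\|^2\leq pT-c\rho^2\leq-1 .
$$

We claim that the sum of the vectors attached to the active constraints is transversal. Consider the quantities
$$
|u|_k,\quad|u-\pi_ju|_j,\quad q_j(\pi_ju),\quad|u^+|_i,\quad|u^-|_i,\quad|\pi_ju|_j .
$$
Each vector other than $u/2$ changes its own quantity in the required direction, and leaves the others unchanged to first order. Except in the case of $q_j$, the logarithmic derivative of its own quantity is $\pm1$. The vector $u/2$ leaves $q_j(\pi_ju)$ unchanged and contributes $1/2$ to the other logarithmic derivatives, so it alters none of the signs. Finally, if (N3) is active, the derivative of $\sum_i|u|_i^p$ along the sum is at least $p(\rho^p/2-2Lr^p)$, which is positive for large $\rho$.
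\end{proof}

From now on $\delta$ is as in Lemma~\ref{field}. We increase $\mu_1$ so that the error in (\ref{dec}) is at most $1$ for $\mu\geq\mu_1$.

\begin{Lem}\label{deform}
Fix $\mu$, $T$ and $\rho$ as in Lemma~\ref{field}, and let $s\leq t\leq T$. If
$$
\Sigma=\{u\in\cN:s\leq\iu(u)\leq t\}
$$
contains no critical point of $\iu$, then $\cM^s$ is a deformation retract of $\cM^t$.
\end{Lem}

\begin{proof}
All the $|u|_l$ are bounded on $\cN$, so the closed set $\Sigma$ is bounded. As $\nabla\iu$ is a compact perturbation of the identity, $\|\nabla\iu\|$ is bounded away from zero on $\Sigma$.

At $u\in\Sigma$ take the vector of Lemma~\ref{field}, or $-\nabla\iu(u)/\|\nabla\iu(u)\|$ if no constraint is active. Near $u$ the inactive constraints stay inactive and the strict inequalities for the derivatives persist. A partition of unity therefore gives a bounded, locally Lipschitz vector field $\mathcal Z$ on $H$ which is transversal on $\Sigma$ and satisfies $\iu'(u)\mathcal Z(u)\leq-c$ there.

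A trajectory starting at $u\in\Sigma$ stays in $\Sigma$ until it first meets $\cM^s$, at a time $e(u)\leq(t-s)/c$. At that time it crosses the level $\iu=s$, or a constraint of type (N), with nonzero speed. Hence $e$ is upper semicontinuous. It is lower semicontinuous because $\cM^s$ is closed. Since $\cM^t=\cM^s\cup\Sigma$ and $e=0$ on $\cM^s\cap\Sigma$, following the flow up to time $e(u)$ gives the retraction.
\end{proof}

\section{Existence of critical points in $\cN$}

The lower bound for the symmetric levels comes from the following width estimate, cf.\ \cite{BS,DKLT}. We include a proof.

\begin{Lem}\label{width}
For every $m\geq1$ there is an odd continuous map $\vartheta_m:H\to\R^m$ such that
$$
\vartheta_m(u)=0\quad\Longrightarrow\quad\|u\|_{L^p}\leq Cm^{-1/N}\|u\| ,
$$
with $C$ independent of $m$.
\end{Lem}

\begin{proof}
Take a cube $Q_0\supset\Omega$, and let $\mathcal D_\nu$ be its dyadic subcubes of generation $\nu$. Let $d_{Q_0}(u)$ be the mean of $u$ on $Q_0$. For $Q\neq Q_0$, let $d_Q(u)$ be the mean of $u$ on $Q$ minus its mean on the parent of $Q$. Then $u=\sum_\nu\sum_{Q\in\mathcal D_\nu}d_Q(u)\mathbf 1_Q$ in $L^p$, and Poincar\'e's inequality gives
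\begin{equation}\label{poinc}
\sum_{Q\in\mathcal D_\nu}d_Q(u)^2\leq C2^{\nu(N-2)}\|u\|^2 .
\end{equation}
As $p<2^*$, we can fix $\zeta$ with $(N-2)/2<\zeta<2/(p-2)$. Given an integer $n\geq0$, put $h_\nu=0$ for $\nu\leq n$ and $h_\nu=2^{-n+\zeta(\nu-n)}$ for $\nu>n$. The functions
$$
s_Q(u)=\operatorname{sign}(d_Q(u))\,\bigl(|d_Q(u)|-h_\nu\|u\|\bigr)^+,\qquad Q\in\mathcal D_\nu,
$$
are odd and continuous. By (\ref{poinc}), in a generation $\nu>n$ at most $C2^{nN}2^{(N-2-2\zeta)(\nu-n)}$ of them are nonzero at a given $u$. Thus all but finitely many $s_Q$ vanish identically, and at most $C_12^{nN}$ are nonzero at a given $u$. If they all vanish at $u$, then, again by (\ref{poinc}),
$$
\|u\|_{L^p}\leq C\sum_{\nu>n}\bigl(2^{-2\nu}h_\nu^{p-2}\bigr)^{1/p}\|u\|\leq C2^{-n}\|u\| .
$$

For $m<C_1$ we take $\vartheta_m=0$. Otherwise let $n$ be the largest integer with $C_12^{nN}\leq m$. Choose distinct real numbers $x_Q$ and set
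$$
\vartheta_m(u)=\sum_Qs_Q(u)\,(1,x_Q,\ldots,x_Q^{m-1}).
$$
Any $m$ of these Vandermonde vectors are linearly independent. So $\vartheta_m(u)=0$ forces all the $s_Q(u)$ to vanish.
\end{proof}

Let $X_1$ be the space of functions in $H$ which vanish where $\chi_1=0$, and $X_2$ the space of those which vanish where $\chi-\chi_1=0$. On $X=X_1\oplus X_2$ the group $G=\Z_2$ acts by
$$
u_1+u_2\longmapsto-u_1+u_2 .
$$
Since $u_1$ and $u_2$ have disjoint supports, this action preserves $\iu$ and the sets
$$
Y^s=X\cap\cM^s .
$$

We use singular cohomology with coefficients in $\Z_2$. For a pair $P$ of $G$-spaces, we write $H_G^*(P)=H^*(P\times_GS^\infty)$. We denote by $\varpi$ the generator of $H^1(\R P^\infty)$. Two standard facts are needed (see \cite{MS}). First, the double cover $P\times S^\infty\to P\times_GS^\infty$ has a natural exact Gysin sequence
\begin{equation}\label{gysin}
H_G^{n-1}(P)\stackrel{\varpi}{\longrightarrow}H_G^n(P)\longrightarrow H^n(P).
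\end{equation}
Second, let $G$ act trivially on $\R^d$ and antipodally on $\R^m$. Then the Thom class $U\in H_G^{d+m}(\R^{d+m},\R^{d+m}\setminus\{0\})$ restricts on $(\R^d,\R^d\setminus\{0\})$ to the product of $\varpi^m$ and the generator in degree $d$.

We put $d=2|\cI|-1+|\cJ|$. With $\gamma$ as in (\ref{gamma}), and constants $0<\alpha<\beta$ chosen in the next lemma, we define
$$
s=\alpha m^\gamma,\qquad t=\beta m^\gamma,\qquad P_\nu=(Y^{t+\nu},Y^{s+\nu}).
$$

\begin{Lem}\label{link}
There are $\alpha$, $\beta$ and $m_0$, independent of $\mu$, $\delta$ and the $\Lambda_j$, with the following property. If $m\geq m_0$ and $\rho$ is large in terms of $m$, then $m+d+1\leq s$, and the restriction
$$
H_G^{m+d}(P_{m+d+1})\longrightarrow H_G^{m+d}(P_0)
$$
is not zero.
\end{Lem}

\begin{proof}
Write $u=u_1+u_2\in X$. By Lemma~\ref{width}, $\vartheta_{m-1}(u_1)=0$ implies $\|u_1\|^2\geq c_1m^{2/N}|u|_1^2$. Define $\sigma$ by $\sigma^{p-2}=c_1m^{2/N}$, and the constant $\alpha$ by $(\frac12-\frac1p)\sigma^p=3\alpha m^\gamma$. Since $\gamma>1$, we have $m+d+1\leq s$ for large $m$.

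Consider the equivariant map $\Theta=(\Theta_1,\Theta_2):X\to\R^d\times\R^m$ given by
\begin{align*}
\Theta_1(u)&=\Bigl(|u|_1-\sigma,\ \bigl(|u^+|_i-1,\,|u^-|_i-1\bigr)_{i\in\cI\setminus\{1\}},\ \bigl(|\pi_ju|_j-\kappa_j\bigr)_{j\in\cJ}\Bigr),\\
\Theta_2(u)&=\bigl(|u^+|_1-|u^-|_1,\ \vartheta_{m-1}(u_1)\bigr).
\end{align*}
Suppose $u\in X\cap\cM$ and $\Theta(u)=0$. Then $|u^\pm|_1=2^{-1/p}\sigma$. So $u\notin\cE$, provided $m$ is large and $\rho^p>\sigma^p+2L$. Moreover $|u|_l\leq C$ for $l\neq1$. Hence, for large $m$,
$$
\iu(u)\geq\tfrac12\|u_1\|^2-\tfrac1p\sigma^p-C\geq3s-C>s+m+d+1 .
$$
It follows that $\Theta$ maps the pair $P_{m+d+1}$ to $(\R^{d+m},\R^{d+m}\setminus\{0\})$.

Next we construct a map into $P_0$. Take a cube with closure in $\omega_1$, and let $V$ be spanned by its first $m+1$ Dirichlet eigenfunctions. We identify $S^m$ with $\{\xi\in V:|\xi|_1=1\}$. On this sphere,
$$
\|\xi\|^2\leq Cm^{2/N}\|\xi\|_{L^2}^2\leq Cm^{2/N}.
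$$
For $i\in\cI\setminus\{1\}$ fix $e_i\in H_i$ with $|e_i^+|_i=|e_i^-|_i=1$. For $j\in\cJ$ fix a positive minimizer $e_j$ of $q_j$ with $|e_j|_j=1$. Let $\Pi\subset\R^d$ be the box with coordinates $y_1,y_i',y_i''\in[0,\rho]$ and $y_j\in[\kappa_j/2,2\kappa_j]$. Define
$$
\Gamma(\xi,y)=y_1\xi+\sum_{i\in\cI\setminus\{1\}}(y_i'e_i^+-y_i''e_i^-)+\sum_{j\in\cJ}y_je_j,\qquad(\xi,y)\in S^m\times\Pi .
$$
This map is equivariant for the antipodal action on $S^m$. It takes values in $X\cap\cM$, and it maps $S^m\times\partial\Pi$ into $\cE$. Its values vanish in $\Omega^-$, so
$$
\iu\circ\Gamma\leq\max_{y_1\geq0}\bigl(Cm^{2/N}y_1^2-y_1^p/p\bigr)+C\leq\beta m^\gamma,
$$
with $\beta>\alpha$ independent of $\mu$ and $\rho$. Thus $\Gamma$ maps $(S^m\times\Pi,S^m\times\partial\Pi)$ to $P_0$.

We have $\Theta_1(\Gamma(\xi,y))=y-y^0$, with $y^0$ in the interior of $\Pi$. So $\Theta\circ\Gamma$ is equivariantly homotopic, as a map of pairs, to $(\xi,y)\mapsto(y-y^0,0)$. Therefore $\Gamma^*\Theta^*U$ is the product of $\varpi^m\in H^m(\R P^m)$ and the generator of $H^d(\Pi,\partial\Pi)$. This product is not zero, so the restriction of $\Theta^*U$ to $P_0$ is not zero.
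\end{proof}

We now pass from $X$ to the whole space $H$.

\begin{Prop}\label{crit}
Let $\mu\geq\mu_1$ and $m\geq m_0$, and let $\rho$ be large in terms of $m$. Then $\iu$ has a critical point $u\in\cN$ with
$$
\alpha m^\gamma\leq\iu(u)\leq(\alpha+\beta)m^\gamma .
$$
\end{Prop}

\begin{proof}
Let $T=s+t$, and choose $\rho$ so that Lemmas~\ref{field} and~\ref{link} apply. Suppose there is no such critical point. By Lemma~\ref{deform},
$$
H^*(\cM^{t+\nu},\cM^{s+\nu})=0\qquad\mbox{for }0\leq\nu\leq m+d .
$$
Multiplication by $\chi$ maps $H$ into $X$ and does not change functions on $\Omega^+$. By (\ref{dec}), we have maps of pairs
\begin{equation}\label{factor}
P_\nu\hookrightarrow(\cM^{t+\nu},\cM^{s+\nu})\stackrel{\chi}{\longrightarrow}P_{\nu+1},
\end{equation}
and $(1-\theta)u+\theta\chi u$ is a homotopy between the inclusion $P_\nu\subset P_{\nu+1}$ and their composition. Hence the restriction $H^*(P_{\nu+1})\to H^*(P_\nu)$ is zero for $0\leq\nu\leq m+d$.

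We show by induction that the restriction $H_G^n(P_{n+1})\to H_G^n(P_0)$ is zero for $-1\leq n\leq m+d$. This is trivial for $n=-1$. Let $n\geq0$ and $x\in H_G^n(P_{n+1})$. By the previous paragraph, $x|_{P_n}$ has zero image in $H^n(P_n)$. By (\ref{gysin}), $x|_{P_n}=\varpi x'$ for some $x'\in H_G^{n-1}(P_n)$. The induction hypothesis gives $x'|_{P_0}=0$, and so $x|_{P_0}=0$.

The case $n=m+d$ contradicts Lemma~\ref{link}.
\end{proof}

\section{The critical points have the prescribed pattern}

We first define $u_{\mu,E}$. By Lemma~\ref{sard}, there are admissible numbers $\Lambda_j^{(n)}$ decreasing to $\lambda_j$. We may suppose that the corresponding thresholds $\mu_1^{(n)}$ increase to $+\infty$. For $\mu_1^{(n)}\leq\mu<\mu_1^{(n+1)}$ we use $\Lambda_j=\Lambda_j^{(n)}$. Given $E\geq1$, let $m\geq m_0$ be the least integer with $\alpha m^\gamma\geq E$, and let $u_{\mu,E}$ be a critical point given by Proposition~\ref{crit}.

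We will need a pointwise bound. The solutions of (\ref{eq}) are continuous on $\bar\Omega$, by standard regularity theory. If $u$ is a solution, then $w=u^\pm$ satisfies $-\Delta w\leq\|a\|_\infty w^{p-2}w$ in $\R^N$. Fix a bounded neighborhood $O_l$ of $\overline{\omega_l}$ in $\R^N$ such that $\chi_l=1$ near $\overline{O_l}$. A bound for $\|\chi_lw\|$ bounds the coefficient $w^{p-2}$ in $L^{p/(p-2)}$ near $\overline{O_l}$, and $p/(p-2)>N/2$. So Moser's local estimate gives
\begin{equation}\label{moser}
\|\chi_lu^\pm\|\leq M\quad\Longrightarrow\quad\sup_{O_l}u^\pm\leq C_M\|\chi_lu^\pm\| .
\end{equation}
If $|u^\pm|_l\leq r$, then (\ref{test}) and (\ref{r}) give $\|\chi_lu^\pm\|\leq C\eps$. Thus, for each sign,
\begin{equation}\label{small}
|u^\pm|_l\leq r\quad\Longrightarrow\quad u^\pm\leq C\eps\ \mbox{ in }O_l .
\end{equation}

In the next two lemmas $j\in\cJ$ and $u_n=u_{\mu_n,E_n}$, where $\mu_n\to+\infty$ and the $E_n\geq1$ are arbitrary.

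\begin{Lem}\label{ground}
Along a subsequence, $\chi_ju_n$ converges to some $v\in\cG_j$, strongly in $H$ and locally uniformly in $\omega_j$.
\end{Lem}

\begin{proof}
By (M2) and (N2), $|u_n|_j$ is bounded. By (\ref{test}),
\begin{equation}\label{bound}
\|\chi_ju_n\|^2\leq|u_n|_j^p+o(1),
\end{equation}
and by (\ref{loc}) the integrals $\mu_n\int\am|\chi_ju_n|^p$ are bounded. Along a subsequence, $\chi_ju_n\rightharpoonup v$, where $v\in H_j$ solves (\ref{lim}). Since $|u_n|_j^p\to|v|_j^p=\|v\|^2$, inequality (\ref{bound}) shows that the convergence is strong.

It follows that $\pi_ju_n=\pi_j(\chi_ju_n)\to v$. By (N2), $v\neq0$. By (M3) and the choice of the $\Lambda_j$, $q_j(v)=\lambda_j$. So $v$ has one sign, and it is positive by (M4). Finally, $u_n$ is bounded in $L^\infty(\omega_j)$ by (\ref{moser}), and interior estimates give locally uniform convergence.
\end{proof}

For positivity up to $\partial\omega_j$ we use the boundary Harnack principle, in the following form (see \cite{JK}). Let $D$ be the part of the unit ball lying above a Lipschitz graph through the origin. Let $g_1$ and $g_2$ be positive harmonic functions in $D$ which vanish continuously on the graph. Then the supremum of $g_2/g_1$ in $D\cap B_\varrho(0)$ is at most $C$ times its infimum there. The constants $\varrho$ and $C$ depend only on the dimension and the Lipschitz constant.

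\begin{Lem}\label{positive}
For large $n$, $u_n>0$ in $\omega_j$.
\end{Lem}

\begin{proof}
Suppose not. Along a subsequence as in Lemma~\ref{ground}, there are $x_n\in\omega_j$ with $u_n(x_n)\leq0$ and $x_n\to x_0$. Since $v>0$ in $\omega_j$, we have $x_0\in\partial\omega_j$. Also $|u_n^-|_j\to0$, so (\ref{small}) applies to $u_n^-$.

For a small $h>0$, to be fixed independently of $n$, let $\Omega_h=(\Omega-x_0)/h$ and
$$
V_n(y)=\bigl(\|a\|_\infty\mu_nh^2\bigr)^{1/(p-2)}u_n(x_0+hy).
$$
For $y\in\Omega_h$ with $|y|\leq1$ we have
$$
|\Delta V_n|\leq|V_n|^{p-1},\qquad V_n\geq-\eta,\qquad\mbox{where }\eta=Ch^{2/(p-2)}\leq1 .
$$
Let $D_h$ be the intersection of $\Omega_h\times\R$ with the unit ball of $\R^{N+1}$. On $D_h$ define
$$
W_n(y,\tau)=\min\{\cos\tau,\ V_n(y)\cos\tau,\ V_n(y)\cosh\tau\}.
$$
The three functions give the minimum where $V_n\geq1$, where $0\leq V_n\leq1$ and where $-1\leq V_n\leq0$, respectively. Each has nonpositive Laplacian on the corresponding set. By Kato's inequality $W_n$ is superharmonic. Moreover $W_n\geq-2\eta$, and $W_n=0$ on $\partial\Omega_h\times\R$.

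The domain $\omega_j$ contains a truncated open cone with vertex $x_0$. So there is a closed ball $B\subset\R^{N+1}$, independent of $h$ and as close to the origin as we like, whose double lies in $\bigl((\omega_j-x_0)/h\bigr)\times\R$ for all small $h$. For fixed $h$, Lemma~\ref{ground} shows that $V_n\to+\infty$ uniformly on $B$. Thus $W_n\geq\cos1>1/2$ on $B$ for large $n$.

Let $g_1$ and $g_2$ be the harmonic measures, in $D_h\setminus B$, of $\partial B$ and of the unit sphere. By the maximum principle, for large $n$,
$$
W_n\geq\tfrac12g_1-2\eta g_2\quad\mbox{in }D_h\setminus B .
$$
There are $\varrho_1$ and $C_2$, independent of small $h$, such that $0<g_2\leq C_2g_1$ in $D_h\cap B_{\varrho_1}(0)$. If $x_0\in\Omega$ this is clear, since $D_h$ is then the unit ball. If $x_0\in\partial\Omega$, the sets $D_h$ lie above graphs with a common Lipschitz constant, and we apply the boundary Harnack principle in a ball about the origin which misses $B$. Here we use that $g_2\leq1$, and that a Harnack chain from $B$ bounds $g_1$ from below, uniformly in $h$, at a fixed point above the origin.

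We now fix $h$ with $4\eta C_2<1$. For large $n$ we obtain $W_n>0$ in $D_h\cap B_{\varrho_1}(0)$, and so $u_n>0$ in $\Omega\cap B_{h\varrho_1}(x_0)$. This contradicts $u_n(x_n)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Property (a) follows from Proposition~\ref{crit} and the choice of $m$. Property (b) is (N1), and (d) follows from (M1) and (\ref{small}). Since the $E_n$ in Lemmas~\ref{ground} and~\ref{positive} are arbitrary, these lemmas give (c), with $\mu_0$ independent of $E$.

To prove (e), fix $E$ and let $u_n=u_{\mu_n,E}$. We have
$$
\bigl(\tfrac12-\tfrac1p\bigr)\|u_n\|^2=I_{\mu_n}(u_n)\leq CE,\qquad
\|u_n\|^2+\mu_n\int\am|u_n|^p=\int\ap|u_n|^p .
$$
Along a subsequence $u_n\rightharpoonup u$, and $u=0$ in $\Omega^-$. As (S) implies (S$'$), $u=\sum_l\pi_lu$, and each $\pi_lu$ solves (\ref{lim}). Then $\limsup\|u_n\|^2\leq\int\ap|u|^p=\|u\|^2$, so the convergence is strong.

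The limit satisfies (M1), (M4), (N1), (N2), and (M3) with $\Lambda_j=\lambda_j$. Hence $\pi_iu$ is nodal and $\pi_ju\in\cG_j$. By (\ref{r}), $\pi_ku=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Fix $E$ and admissible numbers $\Lambda_j$. We now take
$$
X_1=H_1,\qquad X_2=H_2\oplus\cdots\oplus H_L,\qquad\pi=\pi_1+\cdots+\pi_L .
$$
We redefine $\cM$, $\cN$ and $\cE$ by imposing the conditions of Definition~\ref{sets} on $\pi u$ instead of $u$, and by adding to $\cM$ the constraint $\|u-\pi u\|_{L^p}\leq1$. On $X$ the conditions are the same as before. So Lemma~\ref{link} holds with the same proof. Choose $m$ from $E$ as above, let $T=s+t$, and fix a large $\rho$.

On $\{u\in\cN:\iu(u)\leq T\}$, both $\|u\|$ and $\mu\int\am|u|^p$ are bounded independently of $\mu$. By (S$'$), weak limits of such functions, as $\mu\to+\infty$, lie in $X$. As in \cite[Lemma 2.3]{GG1}, it follows that $\|u-\pi u\|_{L^p}=o(1)$ uniformly on this set. So, for large $\mu$, the new constraint is not active there, and
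\begin{equation}\label{approx}
\iu(\pi u)\leq\iu(u)+1,\qquad\iu'(u)z=\iu'(\pi u)z+o(1)\|z\|\quad\mbox{for }z\in X .
\end{equation}

On $X$ the functional does not depend on $\mu$, and (M2) is never active. Also, (\ref{test}) holds on $X$ with $\eps=0$ and with $\mathbf 1_{\omega_l}$ in place of $\chi_l$. With this replacement, the construction of Lemma~\ref{field} at the point $\pi u$ gives a vector $z\in X$. It is transversal at $u$, and $\iu'(u)z\leq-c_0/2$ for large $\mu$, by (\ref{approx}). Thus Lemma~\ref{deform} holds.

By (\ref{approx}), $\pi$ maps $\cM^b$ into $Y^{b+1}$ for all $b\leq T$, and it is the identity on $X$. We may therefore use $\pi$ instead of $\chi$ in (\ref{factor}), and Proposition~\ref{crit} holds for this $m$ and all large $\mu$. Finally we let $\Lambda_j$ decrease to $\lambda_j$ as $\mu\to+\infty$, as at the beginning of this section. The proofs of (a) and (e) are unchanged.
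\end{proof}

\end{document}
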